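\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QZ}{\overset{....}{Q}}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$}
\newcommand{\Proof}{\noindent {\bf Proof.  }}

\begin{document}

\title{Fair Integral Network Flows without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Frank and Murota that the integral
feasible flows which are decreasingly minimal on an edge-set $F$ are exactly
the integral flows in a box of width at most one on $F$. The proof is
self-contained and uses no duality. It rounds flows along circuits, and then
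evaluates one piecewise linear function at two fractional flows. The same
argument applies to every box-integer polyhedron. A shortened derivation of
the strongly polynomial algorithm for computing such a box is also included.
\end{abstract}

\section{Introduction}
\label{intro}

When a load has to be shared, one natural requirement of fairness is that the
heaviest share be as light as possible, that subject to this the second
heaviest be as light as possible, and so forth. A vector which is optimal in
this sense is called {\bf decreasingly minimal}, or {\bf dec-min}.
Lexicographic criteria of this kind were studied by Megiddo \cite{Meg74} for
fractional flows on the edges leaving a source, and by Fujishige \cite{Fuj80}
for base-polyhedra. In the integral setting there may be many optimal load
vectors, and one wants to describe all of them.

Frank and Murota \cite{FMflow} found such a description for network flows.
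Their main theorem says that the integral feasible flows which are dec-min on
a given edge-set $F$ can be singled out by tightening the lower and upper
bounds, in such a way that at most two values remain available on each edge of
$F$. Their proof \cite[Sections 3--5]{FMflow} starts from the total dual
integrality of a system for covering supermodular functions. From this they
derive a min-max formula over chains of node-sets and five optimality criteria,
and they conclude by induction on $|F|$.

The work closest to the present one is by Murota and Tamura \cite{MT25}. They
give two proofs that the dec-min elements of an integrally convex set (with
respect to all coordinates) are the integral points in the intersection of a
unit cube with a face of the convex hull. Both proofs use the encoding of
decreasing minimality by a rapidly increasing convex function from
\cite[Section~3]{FMII}. The first is a short deduction from a Fenchel-type
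duality theorem for integrally convex functions. For flows, one could replace
that theorem by the classical potential criterion for convex cost flows, which
in turn is proved through the auxiliary digraph, its marginal costs, and
Gallai's theorem on feasible potentials. The second proof obtains the cube by
counting, level by level, the components of integral points around the midpoint
of two dec-min elements. It then obtains the face from Farkas' lemma.

Each of these routes passes through a dual object. Our goal is to show that
none is needed. We take the smallest box containing the dec-min flows and verify
each of its two required properties by one inequality. The only fact used about
graphs is that a non-empty edge-set with no node of degree one includes a
circuit.

Section~\ref{def} states the theorem and explains the approach.
Sections \ref{prep} and \ref{proof} contain the entire proof.
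The last two sections are supplements. Section~\ref{algo} derives the strongly
polynomial algorithm of \cite{FMflow} in a shorter form, and
Section~\ref{rem} shows that our proof also yields the theorem of \cite{MT25}.

\section{Decreasingly minimal integral flows}
\label{def}

\subsection{Notation and the main theorem}

Let $D=(V,A)$ be a digraph, and let $m:V\to\ZZ$ satisfy $\widetilde m(V)=0$,
where $\widetilde m(Z):=\sum[m(v):v\in Z]$. For a function $x$ on $A$, write
$\varrho_x(Z)$ and $\delta_x(Z)$ for its sum over the edges entering and leaving
$Z\subseteq V$, respectively. A vector $x\in\RR^A$ is an {\bf $m$-flow} if
$\varrho_x(v)-\delta_x(v)=m(v)$ for all $v\in V$. Every affine combination of
$m$-flows is an $m$-flow.

By {\bf integral bounds} we mean functions $f:A\to\ZZ\cup\{-\infty\}$ and
$g:A\to\ZZ\cup\{+\infty\}$ with $f\le g$. They define the {\bf box}
$T(f,g):=\{x\in\RR^A: f\le x\le g\}$. The set of $m$-flows in this box is
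$Q=Q(f,g;m)$, and $\QZ=\QZ(f,g;m)$ is the set of its integral elements.

Fix $F\subseteq A$. The box is {\bf narrow} on $F$ if $g(e)-f(e)\le 1$ for all
$e\in F$. The {\bf profile} of a vector is the list of its values on $F$ in
non-increasing order. An element of $\QZ$ is {\bf $F$-dec-min} if its profile
is lexicographically smallest among the profiles of the elements of $\QZ$.

\begin{theorem}[Frank and Murota \cite{FMflow}] \label{MAIN}
Suppose that $Q(f,g;m)$ is non-empty and that $f$ and $g$ are finite on $F$.
Then there are integral bounds $(f^*,g^*)$ with $f\le f^*\le g^*\le g$ such
that $T(f^*,g^*)$ is narrow on $F$ and the set of $F$-dec-min elements of
$\QZ(f,g;m)$ is $\QZ(f^*,g^*;m)$.

The same holds without the finiteness assumption whenever an $F$-dec-min
element exists.
\end{theorem}

The first part is Theorem~2.1 of \cite{FMflow}, and the second is its extension
in Section~7 of that paper. We prove both at once.

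\subsection{Approach and sources of the proof}

We interpolate an exponential cost linearly between the integers. The dec-min
flows then minimize the cost even among fractional flows, so every fractional
flow can serve as a test point. The midpoint of two dec-min flows shows that
the box is narrow. A point just beyond an average of dec-min flows shows that
the box contains no other integral flows.

The ingredients are not new. The exponential cost appears in
\cite[Section~3]{FMII} and \cite[Section~11.2]{FMflow}. It is classical that
the interpolated problem has an integral optimum; see Meyer \cite{Mey77}, and
Favati and Tardella \cite{FT90}. The smallest box, the slopes of the cost on it,
and the midpoint all occur in \cite[Section~4]{MT25}. Prolonging a segment
beyond a relative interior point is a standard device of convex analysis
\cite[Section~6]{Roc70}. The simplification comes from combining them so that
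one lower bound, \eqref{key} below, replaces both the counting and the duality.

\section{A piecewise linear cost}
\label{prep}

Let $N:=|F|+2$. Let $\varphi:\RR\to\RR$ be the function which equals $N^k$ at
each integer $k$ and is affine between consecutive integers. Its slope
$(N-1)N^k$ on $[k,k+1]$ increases strictly with $k$. Hence $\varphi$ is convex,
and it is not affine on any interval of length at least two. Thus, for integers
$a$ and $b$,
\begin{equation} \label{mid}
\varphi\Bigl(\frac{a+b}{2}\Bigr)\le\frac{\varphi(a)+\varphi(b)}{2},
\qquad\mbox{with strict inequality if $|a-b|\ge 2$.}
\end{equation}
For $x\in\RR^A$, put
\[
\Phi(x):=\sum[\varphi(x(e)):e\in F].
\]

\begin{lemma} \label{encode}
The $F$-dec-min elements of $\QZ$ are exactly the minimizers of $\Phi$ over
$\QZ$.
\end{lemma}

\Proof
Equal profiles give equal values of $\Phi$, and profiles are totally ordered.
So it suffices to show that $\Phi(x)<\Phi(y)$ when $x,y\in\QZ$ and $x$ has the
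smaller profile. Discard the common initial part of the two profiles, and let
$k$ be the first remaining value of $y$. The remaining values of $x$ are at
most $k-1$, so they contribute at most $|F|N^{k-1}<N^k$. Those of $y$
contribute at least $N^k$.
\finbox

\begin{lemma} \label{round}
For every $x\in Q$ there is a $z\in\QZ$ with $\Phi(z)\le\Phi(x)$.
\end{lemma}

\Proof
Suppose that $x$ is fractional on some edges. As $m$ is integral, no node has
degree one in the undirected graph formed by these edges, so they include a
circuit (possibly a loop or a pair of parallel edges). Let
$d\in\{0,\pm1\}^A$ be its signed incidence vector. The $m$-flows $x+td$
$(t\in\RR)$ lying in $T(\lfloor x\rfloor,\lceil x\rceil)$ form a segment through
$x$. This segment lies in $Q$, and $\Phi$ is affine on it, so $\Phi$ is at most
$\Phi(x)$ at one of its ends. That end has fewer fractional edges than $x$.
Repeat until none remains.
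\finbox

\section{The box of $F$-dec-min flows: Proof of Theorem~\ref{MAIN}}
\label{proof}

Let $S$ be the set of $F$-dec-min elements of $\QZ$. It is non-empty. This is
assumed in the second part of the theorem. In the first part, $\QZ$ is
non-empty by Lemma~\ref{round} and has only finitely many profiles.
Let $\mu$ be the common value of $\Phi$ on $S$. By the two lemmas,
\begin{equation} \label{key}
\Phi(x)\ge\mu\quad\mbox{for every $x\in Q$, integral or not.}
\end{equation}
Define
\begin{equation} \label{hull}
f^*(e):=\inf\{y(e):y\in S\},\qquad g^*(e):=\sup\{y(e):y\in S\}\qquad(e\in A).
\end{equation}
These are integral bounds with $f\le f^*\le g^*\le g$, and $S$ lies in the box
$T^*:=T(f^*,g^*)$.

\begin{claim} \label{narrow}
The box $T^*$ is narrow on $F$. Consequently, $\Phi$ is affine on $T^*$.
\end{claim}

\Proof
If $x,y\in S$ differed by at least two on an edge of $F$, then \eqref{mid} would
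give $\Phi((x+y)/2)<\mu$. This contradicts \eqref{key}, since $(x+y)/2\in Q$.
\finbox

\begin{claim} \label{full}
Every integral $m$-flow $z$ in $T^*$ belongs to $S$.
\end{claim}

\Proof
A finite infimum or supremum in \eqref{hull} is attained. So we can choose
finitely many elements $y_1,\dots,y_k$ of $S$ such that
\[
\min_i y_i(e)\le z(e)\le\max_i y_i(e)\qquad\mbox{for every $e\in A$.}
\]
Let $w$ be their average. For each edge $e$, either the values $y_i(e)$ are all
equal, and then $w(e)=z(e)$, or else $f^*(e)<w(e)<g^*(e)$. Hence, for small
$\varepsilon>0$, the $m$-flow
\[
w':=w+\varepsilon(w-z)
\]
lies in $T^*$, and therefore in $Q$. As $\Phi$ is affine on $T^*$, we have
$\Phi(w)=\mu$, and \eqref{key} gives
\[
\mu\le\Phi(w')=\mu+\varepsilon(\mu-\Phi(z)).
\]
Thus $\Phi(z)\le\mu$, and $z\in S$ by Lemma~\ref{encode}.
\finbox

\medskip
The two claims prove Theorem~\ref{MAIN}. \finbox

\section{Computing a narrow box}
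\label{algo}

Frank and Murota also showed that bounds as in Theorem~\ref{MAIN} can be found
in strongly polynomial time. We prove this too, under the hypotheses of the
first part of the theorem. The outline is theirs
\cite[Sections 8--10]{FMflow}: minimize the largest value on $F$, minimize the
number of edges taking that value, tighten the bounds, and repeat. Here the
first step needs no preliminary reductions, and the second needs no chains or
parallel copies of edges. As in \cite{FMflow}, rounding a quotient counts as an
elementary operation.

We use two standard strongly polynomial subroutines (see \cite{AMO93}).
\begin{itemize}
\item[(MF)] Given integral bounds $(f,g)$, a max-flow computation returns either
an element of $\QZ(f,g;m)$ or a set $Z\subseteq V$ maximizing
$\widetilde m(Z)+\delta_f(Z)-\varrho_g(Z)$. The second case occurs exactly when
this maximum is positive (Hoffman \cite{Hof60}).
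\item[(BF)] Given edge-costs $c$ on a digraph, the Bellman--Ford algorithm
returns either a di-circuit of negative cost or a function $\pi$ on the nodes
with $\pi(v)-\pi(u)\le c(uv)$ for every edge $uv$.
\end{itemize}

\subsection{Minimizing the largest value on $F$}

Let $F\ne\emptyset$, and let $\beta_F$ be the minimum of $\max\{z(e):e\in F\}$
over $z\in\QZ$. We compute it by the Newton--Dinkelbach method; compare
\cite{Rad13} and \cite[Section~9]{FMflow}.

\begin{lemma} \label{newton}
The value $\beta_F$ and a flow attaining it can be found with at most $|F|+1$
calls of {\rm (MF)}.
\end{lemma}

\Proof
For an integer $\beta\ge\beta_0:=\max\{f(e):e\in F\}$, let $g_\beta$ equal
$\min\{g,\beta\}$ on $F$ and $g$ elsewhere. Put
\[
p(Z,\beta):=\widetilde m(Z)+\delta_f(Z)-\varrho_{g_\beta}(Z).
\]
Clearly $\beta_0\le\beta_F$. Given $\beta_j\le\beta_F$, apply (MF) to
$(f,g_{\beta_j})$. If it returns a flow, then $\beta_j=\beta_F$ and we stop.
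Otherwise it returns a set $Z_j$ maximizing $p(\cdot,\beta_j)$, with
$p(Z_j,\beta_j)>0$. Let $\beta_{j+1}$ be the least integer $\beta>\beta_j$ with
$p(Z_j,\beta)\le0$. Then $\beta_{j+1}\le\beta_F$, since $p(Z_j,\beta_F)\le 0$.
The function $p(Z_j,\cdot)$ is non-increasing and piecewise linear, with
breakpoints among the values of $g$ on $F$. So $\beta_{j+1}$ is found by scanning
these values and rounding one quotient.

Let $b_j$ be the number of edges $e\in F$ entering $Z_j$ with $g(e)>\beta_j$.
We have $1\le b_j\le|F|$, because $p(Z_j,\beta_{j+1})<p(Z_j,\beta_j)$.
If $Z_{j+1}$ is also defined, then with $\Delta:=\beta_{j+1}-\beta_j$,
\[
\Delta b_{j+1}\ \le\ p(Z_{j+1},\beta_j)-p(Z_{j+1},\beta_{j+1})
\ <\ p(Z_j,\beta_j)-p(Z_j,\beta_{j+1})\ \le\ \Delta b_j .
\]
The outer inequalities count the capacity gained by the entering edges. The
middle one follows from the choice of $Z_j$ and from
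$p(Z_{j+1},\beta_{j+1})>0\ge p(Z_j,\beta_{j+1})$. Thus $b_{j+1}<b_j$, and at most
$|F|$ sets are returned.
\finbox

\subsection{Tightening the bounds}

Write $\beta:=\beta_F$ and replace $g$ by $g_\beta$. This does not change the
set of $F$-dec-min flows. Lemma~\ref{newton} supplies an element $x$ of the new
set $\QZ$.

\begin{lemma} \label{tighten}
With at most $|F|$ calls of {\rm (BF)}, one can find a non-empty set
$L\subseteq F$ and integral bounds $(f',g')$ with $f\le f'\le g'\le g$ such
that $T(f',g')$ is narrow on $L$, and the $F$-dec-min elements of $\QZ(f,g;m)$
are exactly the $(F-L)$-dec-min elements of $\QZ(f',g';m)$.
\end{lemma}

\Proof
Let $\psi_e(t):=\max\{0,t-\beta+1\}$ for $e\in F$, and $\psi_e:=0$ for
$e\in A-F$. For $z\in\QZ$, the sum $\Psi(z):=\sum[\psi_e(z(e)):e\in A]$ counts
the edges of $F$ with value $\beta$, so $1\le\Psi(z)\le|F|$.

Form an auxiliary digraph as follows. Each $e=uv\in A$ gives an edge $uv$ of
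cost $\psi_e(x(e)+1)-\psi_e(x(e))$ if $x(e)<g(e)$, and an edge $vu$ of cost
$\psi_e(x(e)-1)-\psi_e(x(e))$ if $x(e)>f(e)$. These two costs have a non-negative
sum, so a negative di-circuit does not use both edges. Sending one unit around a
negative di-circuit therefore keeps $x$ in $\QZ$ and decreases $\Psi(x)$. After
at most $|F|-1$ such steps, (BF) returns a function $\pi$.

For $e=uv$, put $h_e(t):=\psi_e(t)-(\pi(v)-\pi(u))t$. The inequalities for $\pi$
say that no feasible unit step from $x(e)$ decreases $h_e$. By convexity, $x(e)$
minimizes $h_e$ over the integers in $[f(e),g(e)]$. Let $[f'(e),g'(e)]$ be the
interval of all these minimizers. Its ends are among $f(e)$, $g(e)$, and
$\beta-1$, and can be read off from the slopes of $h_e$. Every $z\in\QZ$
satisfies
\[
\sum[h_e(z(e)):e\in A]=\Psi(z)-\sum[\pi(v)m(v):v\in V],
\]
and $x$ minimizes each term on the left. Hence $\QZ(f',g';m)$ is the set of
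minimizers of $\Psi$ over $\QZ$. In particular, it contains all $F$-dec-min
flows.

Let $L:=\{e\in F:g'(e)=\beta\}$. This set is non-empty since $\Psi(x)\ge1$.
For $e\in L$ we have $f'(e)\ge\beta-1$, because the slope of $h_e$ changes at
$\beta-1$. So every element of $\QZ(f',g';m)$ has value $\beta$ on exactly
$\Psi(x)$ edges of $L$, value $\beta-1$ on the rest of $L$, and value at most
$\beta-1$ on $F-L$. Its profile on $F$ is thus a fixed list followed by its
profile on $F-L$, which proves the lemma.
\finbox

\subsection{Summary of the algorithm}

While $F\ne\emptyset$, apply Lemmas \ref{newton} and \ref{tighten}, and replace
$(f,g,F)$ by $(f',g',F-L)$. The set of dec-min flows never changes. The box only
shrinks, so it stays narrow on the edges removed from $F$. When $F$ is empty,
every integral flow in the box is dec-min. The final bounds therefore satisfy
Theorem~\ref{MAIN}, although they need not equal those in \eqref{hull}.

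There are at most $|F|$ rounds, and hence $O(|F|^2)$ calls of (MF) and (BF).
All auxiliary costs are $0$ or $\pm1$, and every new finite bound lies between
two finite input bounds. Thus the algorithm is strongly polynomial. Finding a
cheapest $F$-dec-min flow for a linear cost is then a minimum cost flow problem
in the final box, which Tardos' algorithm \cite{Tar85} solves in strongly
polynomial time.

\section{Remarks on box-integer polyhedra}
\label{rem}

Let $A$ now be any finite set. A polyhedron $P\subseteq\RR^A$ is
{\bf box-integer} if its intersection with every bounded integral box has only
integral vertices. The argument of Section~\ref{proof} carries over with two
small changes.

\begin{theorem} \label{general}
Let $P$ be box-integer, let $F\subseteq A$, and suppose that the set $S$ of
$F$-dec-min elements of $P\cap\ZZ^A$ is non-empty. Let $T^*$ be the smallest box
containing $S$, and $P^*$ the smallest face of $P$ containing $S$. Then $T^*$ is
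narrow on $F$, and $S=P^*\cap T^*\cap\ZZ^A$.
\end{theorem}

\Proof
Lemma~\ref{encode} holds for any set of integral vectors. Lemma~\ref{round}
holds for $P$, because $\Phi$ is affine on the polytope
$P\cap T(\lfloor x\rfloor,\lceil x\rceil)$ and so has a minimum at one of its
vertices. Hence \eqref{key} and Claim~\ref{narrow} hold with $P$ in place of
$Q$.

Let $z\in P^*\cap T^*\cap\ZZ^A$, and fix a finite system of inequalities
describing $P$. In the proof of Claim~\ref{full}, enlarge the list
$y_1,\dots,y_k$ as follows: for each inequality which is not tight on all of
$S$, add an element of $S$ at which it is slack. Then each inequality is either
slack at $w$, or tight on $P^*$ and hence at both $w$ and $z$. So
$w'\in P\cap T^*$ for small $\varepsilon>0$, and $z\in S$ follows as before.
The reverse inclusion is immediate.
\finbox

\begin{remark} \rm
Integrally convex sets are the sets of integral points of box-integer polyhedra
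(see \cite[Section~2.1]{MT25}). So the case $F=A$ of Theorem~\ref{general} is
Theorem~1.3 of \cite{MT25}. Submodular flow polyhedra with integral data are
box-integer by the theorem of Edmonds and Giles \cite{EG77}. Hence
Theorem~\ref{general} also gives the description of dec-min integral submodular
flows by a face and a narrow box, which is due to Frank and Murota
\cite{FMsub}.
\finbox
\end{remark}

\end{document}
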